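\documentclass{amsart}
\title[Milnor operations in low degrees]{Milnor operations and classifying spaces\\ in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\begin{abstract}
We determine the odd degrees in which the mod $p$ cohomology of the classifying space of a compact connected Lie group can have a nonzero element annihilated by all Milnor operations. They start at $5$ for $p=2$, at $7$ for $p=3$, and at $9$ for $p\geq 5$. In the smaller odd degrees, every higher Milnor operation is injective. This gives the exact range of degrees in which a conjecture of Kono and Yagita holds.
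\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $p$ be a prime number and $G$ a compact connected Lie group. The Milnor operations $Q_m$ are obstructions to lifting a mod $p$ cohomology class of $BG$ to Brown--Peterson cohomology. Kono and Yagita computed the Brown--Peterson cohomology of $BG$ for several groups with $p$-torsion and found nothing in odd degrees. These computations led them to the following conjecture.

\begin{conjecture}[Kono and Yagita, Conjecture 5 in \cite{KY}]\label{conjecture:KY}
If $G$ is a compact connected Lie group and $\xi\in H^{*}(BG;\Z/p)$ is nonzero and of odd degree, then $Q_m\xi\neq 0$ for all sufficiently large $m$.
\end{conjecture}

The conclusion holds whenever $\xi$ is detected by an elementary abelian $p$-subgroup. In this way, Vavpeti\v{c} and Viruel \cite{VV} proved Conjecture~\ref{conjecture:KY} for $PU(p)$ with $p$ odd. Adams conjectured that, for odd $p$, every nonzero class is so detected. Fan \cite{Fan} has disproved this detection conjecture by means of a class of degree $2p^2(p-1)+3$ for $PU(p^2)$.

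For $p=2$, Kameko found nonzero nilpotent classes for a central quotient of $Sp(1)^3$ in \cite{Kam19}. In \cite{Kam22}, he showed that the same group is a counterexample to Conjecture~\ref{conjecture:KY}. His element has degree $13$, and it is annihilated by $Q_m$ for $m\geq 1$, though not by $Q_0$.

In this paper, we decide for every prime and every odd degree whether there is a counterexample. Put
\[
d(2)=5,\qquad d(3)=7,\qquad d(p)=9\quad (p\geq 5).
\]

\begin{theorem}\label{theorem:main}
Let $p$ be a prime number and $n$ a positive odd integer.
\begin{enumerate}
\item If $n<d(p)$, then $Q_m$ is injective on $H^n(BG;\Z/p)$ for every compact connected Lie group $G$ and every $m\geq 1$.
\item If $n\geq d(p)$, then there exist a compact connected semisimple Lie group $G$ and a nonzero element $\xi\in H^n(BG;\Z/p)$ such that
\[
Q_m\xi=0\quad\text{for all } m\geq 0.
\]
For $p=2$, they can be chosen so that $\Sq^i\xi=0$ for all $i>0$.
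\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conjecture:KY} holds in degree $n$ for all $G$ if and only if $n<d(p)$. At the prime $2$, the degree $13$ in Kameko's theorem is lowered to the optimal value $5$, and the higher Milnor operations are replaced by all Steenrod operations of positive degree. We do not know whether the latter strengthening is possible at odd primes.

As in \cite{Kam19,Kam22}, our groups are central quotients of products, and each simple factor imposes a relation of degree $5$. We first allow a torus factor, which provides integral classes of degree $2$, and remove it at the end. For part (1), we test classes on a split extension of a torus by an elementary abelian group. For $PU(p)$, a subgroup of this form plays a central role in the work of Vistoli \cite{Vis}.

Section~\ref{section:2} collects facts about Milnor operations and the classes of degree $2$ and $3$. In Section~\ref{section:3}, we prove Theorem~\ref{theorem:main}~(1) as Propositions~\ref{proposition:low2} and \ref{proposition:lowp}. In Section~\ref{section:4}, we construct the odd degree elements. In Section~\ref{section:5}, we pass to semisimple groups and complete the proof of Theorem~\ref{theorem:main}~(2).

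\section{Milnor operations and classes of degree $2$ and $3$}\label{section:2}

From now on, $H^{*}(-)$ denotes cohomology with coefficients in $\F_p=\Z/p$. The Milnor operations are given by
\[
Q_0=\beta,\qquad Q_{m+1}=P^{p^m}Q_m-Q_mP^{p^m},
\]
where $P^i=\Sq^{2i}$ if $p=2$. The operation $Q_m$ is a derivation of degree $2p^m-1$. It vanishes on classes pulled back from a space with no odd degree cohomology, such as Chern classes. By definition,
\begin{equation}\label{eq:recursion}
Q_{m+1}\xi=P^{p^m}Q_m\xi\quad\text{if } P^{p^m}\xi=0,
\end{equation}
and the hypothesis holds if $2p^m>\deg \xi$. For $u$ of degree $1$, we have $Q_mu=(\beta u)^{p^m}$ and $Q_m\beta u=0$. So, if $u_1,u_2$ is a basis of $H^1(B(\Z/p)^2)$ and $v_i=\beta u_i$, then
\begin{equation}\label{eq:rank2}
Q_m\beta(u_1u_2)=v_1v_2^{p^m}-v_1^{p^m}v_2\neq 0\quad (m\geq 1).
\end{equation}

Let $G$ be a compact connected Lie group with fundamental group $\Gamma$. Let $\tilde G=\prod_{s\in S}G_s$ be the universal cover of its commutator subgroup, with each $G_s$ simple. Writing $\Gamma_\R=\Gamma\otimes\R$, we have
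\[
G=(\tilde G\times \Gamma_\R)/\Gamma,
\]
where $\Gamma$ maps to the center of $\tilde G$ by a homomorphism which is injective on the torsion subgroup. Conversely, any such homomorphism from a finitely generated abelian group $\Gamma$ defines a compact connected Lie group with fundamental group $\Gamma$. There is a fiber sequence
\begin{equation}\label{eq:fib1}
B\tilde G\to BG\to K(\Gamma,2)
\end{equation}
with $3$-connected fiber. We put
\[
X=H^2(BG)=\Hom(\Gamma,\F_p),\qquad Y=H^3(BG)=\Ext(\Gamma,\F_p),
\]
\[
A=\{e\in\Gamma\;|\;pe=0\},\qquad W=\Hom(A,\F_p).
\]
We regard $A$ as a central subgroup of $\tilde G$. Restriction from $K(\Gamma,2)$ to $K(A,2)$ maps $Y$ isomorphically onto $H^3(K(A,2))=\beta W$. For $w\in W$, let $y_w\in Y$ be the element which restricts to $\beta w$. Then $\beta x=y_{x|A}$ for $x\in X$. Let $R=\bigoplus_\ell R_\ell$ be the symmetric algebra on $X=R_1$.

We say that $G$ is of \emph{unitary type} if the torsion subgroup of $\Gamma$ is a $p$-group and each $G_s$ is $SU(n_s)$ with $p\mid n_s$. For the rest of this section, assume that $G$ is of unitary type. Write the homomorphism from $\Gamma$ to the center of $G_s$ as
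\[
\gamma\mapsto\exp(-2\pi\sqrt{-1}\,\alpha_s(\gamma)/n_s),\qquad \alpha_s\colon\Gamma\to\Z/n_s.
\]
Let $x_s\in X$ be the reduction of $\alpha_s$ modulo $p$. Define $w_s\in W$ by $\alpha_s(e)=(n_s/p)w_s(e)$, and put $y_s=y_{w_s}$. Then $x_s$ and $y_s$ are pulled back from generators of $H^2(BPU(n_s))$ and $H^3(BPU(n_s))$.

Choose a lattice $L$ and a surjection $L\to\Gamma$ which is an isomorphism modulo $p$, and let $L'$ be its kernel. Lift $\alpha_s$ to $\hat\alpha_s\colon L\to\Z$, which we also regard as a character of the torus $T=L_\R/L$. The group $\hat G=(\tilde G\times L_\R)/L$ is a central extension of $G$ by the torus $L'_\R/L'$. The map
\[
((g_s),v)\mapsto \bigl(v,(\exp(2\pi\sqrt{-1}\,\hat\alpha_s(v)/n_s)\,g_s)\bigr)
\]
identifies it with
\[
\hat G=\Bigl\{(t,(g_s))\in T\times\prod_s U(n_s)\;\Big|\;\det g_s=\hat\alpha_s(t)\text{ for all }s\Bigr\}.
\]
Hence
\[
H^{*}(B\hat G)=R\otimes\F_p[c_{j,s}\;|\;s\in S,\ 2\leq j\leq n_s],
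\]
where the $c_{j,s}$ are the Chern classes of $\hat G\to U(n_s)$, and $c_{1,s}=x_s$.

We use the Leray--Serre spectral sequence of
\begin{equation}\label{eq:fib2}
B\hat G\to BG\to K(L',3).
\end{equation}
Since $H^2(B\hat G)=X$ comes from $BG$, we have $d_3X=0$ and $H^3(K(L',3))=Y$. The sequence \eqref{eq:fib2} maps to $BU(n_s)\to BPU(n_s)\to K(\Z,3)$. In the spectral sequence of the latter,
\begin{equation}\label{eq:nabla}
d_3f=y\cdot\nabla f,\qquad \nabla=\sum_a\partial/\partial t_a,
\end{equation}
where $y$ generates $H^3(K(\Z,3))$ and the $t_a$ are the Chern roots. This follows by comparison with the maximal torus, for which each $t_a$ transgresses to $y$; see \cite{Gu}. So, for \eqref{eq:fib2}, we have
\begin{equation}\label{eq:d3}
d_3c_{j,s}=\varepsilon_s(n_s-j+1)\,y_s\,c_{j-1,s}\quad\text{with }\varepsilon_s\in\F_p^\times.
\end{equation}
Let $I\subset R\otimes Y$ be the $R$-submodule generated by the elements $x_s\otimes y_s$ $(s\in S)$.

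\begin{lemma}\label{lemma:kernel}
The kernel of the multiplication map $R\otimes Y\to H^{*}(BG)$ is contained in $I$. If $p$ is odd, it is equal to $I$.
\end{lemma}

\begin{proof}
An element $\eta\in R_\ell\otimes Y\subset E_3^{3,2\ell}$ represents its image in $H^{*}(BG)$. The only possibly nonzero differential into this bidegree is $d_3$. So, if the image is zero, then $\eta=d_3f$ for some $f$. By \eqref{eq:d3}, $d_3f$ is a sum of multiples of the elements $y_sc_{j,s}$ with $j\geq 1$. Setting $c_{j,s}=0$ for all $j\geq 2$, we obtain $\eta\in I$.

If $p$ is odd, then $H^5(K(\Z,3))=0$, and \eqref{eq:nabla} gives $H^5(BPU(n_s))=0$. Hence $x_sy_s=0$.
\end{proof}

\begin{lemma}\label{lemma:commutator}
Let $\rho\in\tilde G$ satisfy $\rho^p=1$. Let $C\to\hat G$ be a homomorphism of compact Lie groups such that the images of $C$ and $\rho$ in $G$ commute. Then $\chi(c)=[\rho,c]$ defines a homomorphism $\chi\colon C\to A$, and the induced map $\phi\colon B\Z/p\times BC\to BG$ satisfies
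\[
\phi^{*}x=x|_{BC}+u\cdot(x\circ\chi),\qquad \phi^{*}y_w=\beta\bigl(u\cdot(w\circ\chi)\bigr)
\]
for all $x\in X$ and $w\in W$, where $u$ is a suitable generator of $H^1(B\Z/p)$.
\end{lemma}

\begin{proof}
The commutators lie in the kernel of $\tilde G\to G$, which is the torsion subgroup of $\Gamma$. Being central, they are multiplicative in each variable, and so they lie in $A$.

The pullback of the universal covering of $G$ is classified by an element of $H^2(B\Z/p\times BC;\Gamma)$. Its restriction to $B\Z/p$ is zero since $\rho^p=1$. Its restriction to $BC$ lifts to $H^2(BC;L)$. Its remaining component lies in
\[
H^2(B\Z/p\wedge BC;\Gamma)=\Hom(\Z/p\otimes H_1(BC;\Z),\Gamma)
\]
and is, up to sign, the commutator pairing. So this component is the image of $u\cdot\chi\in H^2(B\Z/p\times BC;A)$. The elements of $X$ and $Y$ are primitive in $H^{*}(K(\Gamma,2))$, so they define additive operations on $H^2(-;\Gamma)$. Those of $Y$ vanish on $K(L,2)$. The formulae follow.
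\end{proof}

\section{Elements of degree less than $d(p)$}\label{section:3}

In this section, we prove Theorem~\ref{theorem:main}~(1). Since $H^1(BG)=0$, we may assume $n\geq 3$. We begin with the prime $2$.

\begin{proposition}\label{proposition:low2}
Let $p=2$ and $m\geq 1$. Then $Q_m$ is injective on $H^3(BG)$ for every compact connected Lie group $G$.
\end{proposition}

\begin{proof}
Every central involution of a simply connected simple group is the image of $-1$ under a homomorphism from $Sp(1)$. For $SU(2k)$ and $Sp(k)$, take the diagonal embedding. For $-1\in Spin(k)$, take $Spin(3)$. The remaining cases occur in $Spin(4k)$ and $E_7$. These groups have a subgroup of maximal rank which is a finite central quotient of some $Sp(1)^r$. Their centers therefore lie in the image of $\{\pm1\}^r$, and a partial diagonal $Sp(1)\to Sp(1)^r$ has the required property.

Now let $w\neq 0$, and choose $e\in A$ with $w(e)=1$. By the above, there is a homomorphism $Sp(1)\to\tilde G$ with $-1\mapsto e$. It induces $SO(3)\to G$, under which $y_w$ pulls back to the generator of $H^3(BSO(3))$. This generator restricts to $\beta(u_1u_2)$ on the diagonal subgroup $(\Z/2)^2$. By \eqref{eq:rank2}, we have $Q_my_w\neq 0$.
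\end{proof}

For the rest of this section, $p$ is odd.

\begin{lemma}\label{lemma:reduction}
If Theorem~\ref{theorem:main}~(1) holds for groups of unitary type, then it holds for all compact connected Lie groups.
\end{lemma}

\begin{proof}
Through degree $2p+1$, the mod $p$ cohomology of a compact simply connected Lie group agrees with an exterior algebra on generators of odd degree at least $3$; see \cite{MT}. So the cohomology of its classifying space vanishes in degrees $1,2,3,5,7$.

First, replace $\Gamma$ by the preimage of the Sylow $p$-subgroup of the center of $\tilde G$. This replaces $G$ by a covering group of degree prime to $p$ and does not change $H^{*}(BG)$. The torsion subgroup of $\Gamma$ is now a $p$-group.

The only factors whose center has order divisible by $p$ are $SU(n_s)$ with $p\mid n_s$, and $E_6$ with $p=3$. In the latter case $n\leq 5$. Consider the composite $SU(3)\to SU(6)\to E_6$ of the diagonal embedding and the embedding given by the subdiagram $A_5$. It is multiplication by $2$ on $\pi_3$. It is an isomorphism on centers, as one sees from the restriction $\mathbb{C}^6\oplus\mathbb{C}^6\oplus\Lambda^2(\mathbb{C}^6)^{*}$ of a $27$-dimensional representation. By \eqref{eq:fib1}, $H^5(BG)$ is the cokernel of the transgression $H^4(B\tilde G)\to H^5(K(\Gamma,2))$. So replacing each factor $E_6$ by $SU(3)$, with the same $\Gamma$, induces isomorphisms on $H^3$ and $H^5$. We may therefore assume that there is no such factor when $p=3$.

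The factors with center of order prime to $p$ now split off. Thus $G=G'\times G''$, with $G'$ of unitary type and $G''$ simply connected. For odd $n\leq 7$, we have
\[
H^n(BG)=H^n(BG')\oplus \bigl(H^{n-4}(BG')\otimes H^4(BG'')\bigr).
\]
The components of $Q_m\xi$ in $H^{*}(BG')\otimes H^0(BG'')$ and $H^{*}(BG')\otimes H^4(BG'')$ are obtained by applying $Q_m\otimes 1$ to the two components of $\xi$. So the assertion for $G'$ implies that for $G$.
\end{proof}

Let $G$ be of unitary type. Index the standard basis of $\mathbb{C}^{n_s}$ by pairs $(a,j)$ with $a\in\F_p$ and $1\leq j\leq n_s/p$. Let $\rho_s\in SU(n_s)$ multiply the basis vector $(a,j)$ by $\exp(-2\pi\sqrt{-1}\,a/p)$, and let $\sigma_s\in SU(n_s)$ send $(a,j)$ to $(a+1,j)$. Put
\[
\rho=(\rho_s)\in\tilde G,\qquad \sigma\colon A\to\tilde G,\quad\sigma(e)=(\sigma_s^{w_s(e)}).
\]
Then $\rho^p=1$ and $[\rho,\sigma(e)]=e$.

Let $D\subset\hat G$ be the maximal torus consisting of the elements whose components $g_s$ are diagonal. The group $A$ acts on $D$ through $\sigma$. We have
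\[
H^{*}(BD)=(R\otimes M)\Big/\Bigl(x_s-\sum_{a,j}t_{s,a,j}\;\Big|\;s\in S\Bigr),\qquad M=\F_p[t_{s,a,j}],
\]
where $e\in A$ fixes $R$ and sends $t_{s,a,j}$ to $t_{s,a+w_s(e),j}$. The following lemma is the main step. In it, we regard $W$ as $H^1(A;\F_p)$.

\begin{lemma}\label{lemma:algebra}
Let $0\leq\ell\leq p-2$, $f_i\in R_\ell$ and $\omega_i\in W$. If $\sum_if_i\,\beta\omega_i=0$ in $H^2(A;H^{2\ell}(BD))$, then $\sum_if_i\otimes y_{\omega_i}\in I$.
\end{lemma}

\begin{proof}
Take new variables $t_s$ $(s\in S)$. For a monomial $t^\nu=\prod_s t_s^{\nu_s}$, let $A_\nu\subset A$ be the common kernel of the $w_s$ with $\nu_s>0$. Consider the subring
\[
N=\bigoplus_\nu t^\nu\cdot\Map(A/A_\nu,\F_p)\subset\F_p[t_s\;|\;s\in S]\otimes\Map(A,\F_p),
\]
on which $A$ acts by translation of functions. Define an equivariant ring homomorphism $M\to N$ as follows. It sends $t_{s,a,1}$ to $t_s$ times the characteristic function of $w_s^{-1}(a)$, and it sends $t_{s,a,j}$ to $0$ for $j>1$. Then $\sum_{a,j}t_{s,a,j}$ goes to $t_s$.

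The elements $x_s-\sum_{a,j}t_{s,a,j}$ form a regular sequence in $R\otimes M$, so their Koszul complex is an equivariant resolution of $H^{*}(BD)$. It maps to the Koszul complex of the elements $x_s-t_s$ in $R\otimes N$. Give $X$, the variables and the Koszul generators polynomial degree $1$. Let
\[
\mathcal K=(\mathcal K_\ell\to\cdots\to\mathcal K_1\to\mathcal K_0)
\]
be the part of the latter complex of polynomial degree $\ell$. By assumption, $z=\sum_if_i\,\beta\omega_i$ vanishes in the hypercohomology $H^2(A;\mathcal K)$. So it is hit by a differential in the spectral sequence
\[
E_1^{-k,q}=H^q(A;\mathcal K_k)\Longrightarrow H^{q-k}(A;\mathcal K).
\]

By Shapiro's lemma, $E_1^{-k,q}$ is a direct sum of copies of the groups
\[
H^q(A_\nu;\F_p)=\bigoplus_{a+2b=q}\Lambda^a(A_\nu^{*})\otimes \mathrm{Sym}^b(\beta A_\nu^{*}).
\]
A scalar $\lambda\in\F_p^\times$ acts on $A$ by multiplication. It acts compatibly on $\mathcal K$, through $\Map(A,\F_p)$, and hence on the spectral sequence. On the summand indexed by $(a,b)$, it acts as $\lambda^{a+b}$. We consider only the direct summand of the spectral sequence on which each $\lambda$ acts as $\lambda$. It contains $z$.

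The differential $d_r$ into bidegree $(0,2)$ starts in bidegree $(-r,r+1)$, with $r\leq\ell\leq p-2$. If $r\geq 2$ and $a+2b=r+1$, then $2\leq a+b\leq p-1$, so $a+b\not\equiv 1 \bmod (p-1)$. Therefore $z$ is hit by $d_1$.

For $q=2$, our summand of $H^2(A_\nu;\F_p)$ is $\beta A_\nu^{*}\cong W/\langle w_s\;|\;\nu_s>0\rangle$. Multiplication by $t_s$ induces the restriction maps between these groups. So our summand of $H^2(A;R\otimes N)$ is the $R[t_s\;|\;s\in S]$-module
\[
\bigl(R[t_s\;|\;s\in S]\otimes W\bigr)\big/(t_s\otimes w_s\;|\;s\in S).
\]
Taking the cokernel of $d_1$ sets $t_s=x_s$ and gives $(R\otimes W)/(x_s\otimes w_s\;|\;s\in S)$. Hence $\sum_if_i\otimes\omega_i$ is zero in this quotient, as required.
\end{proof}

\begin{proposition}\label{proposition:lowp}
Let $p$ be odd, $n<d(p)$ odd and $m\geq 1$. Then $Q_m$ is injective on $H^n(BG)$ for every compact connected Lie group $G$.
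\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:reduction}, we may assume that $G$ is of unitary type. Write $n=2\ell+3$, so that $\ell\leq\min(2,p-2)$. Let $\xi\in H^n(BG)$ satisfy $Q_m\xi=0$.

First, we show that $\xi$ lies in the image of $R_\ell\otimes Y$. The only odd degree at most $n$ in which $K(L',3)$ can have cohomology is $3$. So $H^n(BG)=E_\infty^{3,2\ell}$ in the spectral sequence of \eqref{eq:fib2}. This settles the case $\ell\leq 1$.

If $\ell=2$, then $p\geq 5$, and $\xi$ is represented by
\[
\sum_s y_{\lambda_s}c_{2,s}+\eta,\qquad\lambda_s\in W,\quad\eta\in R_2\otimes Y.
\]
Suppose that $\lambda_s$ is not a multiple of $w_s$ for some $s$. Choose $e\in A$ with $w_s(e)=0$ and $\lambda_s(e)=1$. Let $\rho'$ be obtained from $\rho$ by replacing its component $\rho_s$ by $1$. Then $[\rho',\sigma(e)]=e$, and both $\rho'$ and $\sigma(e)$ commute with $G_s$. We obtain a homomorphism $(\Z/p)^2\times G_s\to G$. Since $BG_s$ is $3$-connected, it induces a map from the trivial fiber sequence
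\[
BG_s\to B(\Z/p)^2\times BG_s\to B(\Z/p)^2
\]
to \eqref{eq:fib2}, which is given on fibers by the inclusion $G_s\subset\hat G$. By Lemma~\ref{lemma:commutator}, the pullback of $\xi$ has the form $\beta(u_1u_2)\otimes c_2+\xi'\otimes 1$. By \eqref{eq:rank2}, it is not annihilated by $Q_m$, a contradiction. So each $\lambda_s$ is a multiple of $w_s$. By \eqref{eq:d3}, $y_sc_{2,s}$ is a multiple of $d_3c_{3,s}$. Thus $\xi$ is the image of $\eta$.

We may now write $\xi=\sum_if_iy_{\omega_i}$ with $f_i\in R_\ell$. Apply Lemma~\ref{lemma:commutator} to $\rho$ and $C=D\rtimes A$. Here $\chi$ is the projection onto $A$. With $v=\beta u$, since $u^2=0$, we obtain
\[
\phi^{*}\xi=-u\sum_if_i\,\beta\omega_i+vh+uvh'
\]
for some $h,h'\in H^{*}(BC)$. The coefficient of $v^{p^m}$ in $Q_m\phi^{*}\xi$ is $-\sum_if_i\,\beta\omega_i$, so this element of $H^{*}(BC)$ is zero. In the spectral sequence of $BD\to BC\to BA$, no nonzero differential ends in bidegree $(2,2\ell)$, because $H^{2\ell+1}(BD)=0$. Hence $\sum_if_i\,\beta\omega_i=0$ in $H^2(A;H^{2\ell}(BD))$. By Lemmas~\ref{lemma:algebra} and \ref{lemma:kernel}, we have $\xi=0$.
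\end{proof}

\section{The nonzero odd degree elements}\label{section:4}

In this section, we construct the elements in Theorem~\ref{theorem:main}~(2), without yet requiring that $G$ be semisimple. The cases $p=2$, $p=3$ and $p\geq 5$ need different arguments.

\subsection*{The case $p=2$}
Let $r\geq 2$ and $\Gamma=\Z^r\oplus(\Z/2)^r$. Let $k_1,\dots,k_r$ and $b_1,\dots,b_r$ be the elements of $X$ given by the coordinates of the two summands. For $v\in\F_2^r$, put $k_v=\sum v_ik_i$ and $b_v=\sum v_ib_i$. Define a group $G$ of unitary type by taking, for each $v\neq 0$, two factors $SU(2)$, with $\alpha_s=b_v$ and $\alpha_s=b_v+k_v$.

The classes $k_i$ are integral, so both factors have $y_s=\beta b_v$. We denote this class by $y_v$, and we put $y_i=\beta b_i$.

\begin{proposition}\label{proposition:ex2}
The element $\xi=k_2\cdots k_r\,y_1\in H^{2r+1}(BG)$ is nonzero, and $\Sq^i\xi=0$ for all $i>0$.
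\end{proposition}

\begin{proof}
Make $\F_2[k_1,\dots,k_r]/(k_1^2,\dots,k_r^2)$ an $R$-module by letting the $b_i$ act as zero. The $R$-linear map from $R\otimes Y$ to this module with $1\otimes y_v\mapsto k_v$ annihilates $I$, since $k_v^2=0$. It sends $k_2\cdots k_r\otimes y_1$ to $k_1\cdots k_r\neq 0$. By Lemma~\ref{lemma:kernel}, we have $\xi\neq 0$.

The classes $x_s$, $y_s$ are the second and third Stiefel--Whitney classes of $G\to PU(2)=SO(3)$. By the Wu formula, the total Steenrod square satisfies
\[
\Sq\,y_s=y_s(1+x_s+y_s).
\]
Comparing the two factors belonging to $v$, we obtain $k_vy_v=0$. Hence
\[
k_iy_i=0,\qquad k_iy_j=k_jy_i.
\]
So $\xi$ is a multiple of each $y_i$, and $k_i\xi=0$ for all $i$. Moreover,
\[
\xi=k_2k_3\cdots k_r\,y_1=k_1k_3\cdots k_r\,y_2=k_2k_3\cdots k_r\,(y_1+y_2).
\]
Apply the Cartan formula to these three expressions. Since $\Sq\,k_i=k_i(1+k_i)$ and $k_i\xi=0$, we obtain
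\[
\Sq\,\xi+\xi=(b_1+y_1)\xi=(b_2+y_2)\xi=(b_1+b_2+y_1+y_2)\xi.
\]
The last term is the sum of the two equal terms before it, so it is zero. Thus $\Sq\,\xi=\xi$.
\end{proof}

\subsection*{The case $p=3$}
We use a theorem of Kraines \cite[Theorem 14]{Kra}: for an odd prime $p$ and a mod $p$ class $y$ of degree $2j+1$, the restricted $p$-fold Massey product of $y$ is $-\beta P^jy$. For $p=3$ and $j=1$, it says the following. If $\eta$ is a mod $3$ cocycle of degree $3$ and $\delta\gamma=\eta^2$, then
\begin{equation}\label{eq:kraines}
[\eta\gamma+\gamma\eta]=\varepsilon\,\beta P^1[\eta],
\end{equation}
where $\varepsilon$ is a universal sign.

Write $\F_9=\F_3(i)$ with $i^2=-1$. We extend Steenrod operations $\F_9$-linearly to $H^{*}(-;\F_9)$, and we denote by a bar the conjugation $i\mapsto -i$.

\begin{lemma}\label{lemma:massey}
Let $B$ be a space, $k\in H^2(B;\F_9)$ and $y\in H^3(B;\F_9)$. If $ky=0$, then $k^2\,\beta P^1\bar y=0$.
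\end{lemma}

\begin{proof}
Write $y=[\eta_1]+i[\eta_2]$ with mod $3$ cocycles $\eta_1$, $\eta_2$. Choose mod $3$ cochains with
\[
\delta\gamma_{11}=\eta_1^2,\qquad\delta\gamma_{12}=\eta_1\eta_2+\eta_2\eta_1,\qquad\delta\gamma_{22}=\eta_2^2.
\]
For indeterminates $\lambda,\mu$, put
\[
\eta=\lambda\eta_1+\mu\eta_2,\qquad\gamma=\lambda^2\gamma_{11}+\lambda\mu\gamma_{12}+\mu^2\gamma_{22}.
\]
Then $\delta\gamma=\eta^2$, and $\eta\gamma+\gamma\eta=\sum_{j=0}^3\lambda^{3-j}\mu^j\Phi_j$ with mod $3$ cocycles $\Phi_j$. Applying \eqref{eq:kraines} at $(\lambda,\mu)=(1,0),(0,1),(1,1),(1,-1)$, we obtain
\[
[\Phi_0]=\varepsilon\beta P^1[\eta_1],\qquad[\Phi_1]=[\Phi_2]=0,\qquad[\Phi_3]=\varepsilon\beta P^1[\eta_2].
\]

Now set $(\lambda,\mu)=(1,i)$. Then $\eta$ represents $y$. Since $i^3=-i$, the cocycle $\eta\gamma+\gamma\eta$ represents $\varepsilon\beta P^1\bar y$. Let $\kappa$ represent $k$, and choose $\tau$ with $\delta\tau=\kappa\eta$. Then $\kappa\gamma-\tau\eta$ is a cocycle, and
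\[
\kappa(\eta\gamma+\gamma\eta)=\delta(\tau\gamma)+(\kappa\gamma-\tau\eta)\eta.
\]
So $k\,\beta P^1\bar y$ is a multiple of $y$, and it is annihilated by $k$.
\end{proof}

Let $\Gamma=\Z^2\oplus(\Z/3)^3$, and let $k_1,k_2$ and $b_0,b_1,b_2$ be the elements of $X$ given by the coordinates. For $v=(\lambda,\mu)$, put
\[
k_v=\lambda k_1+\mu k_2,\qquad b_v=\lambda^2b_0+\lambda\mu b_1+\mu^2b_2.
\]
Define a group $G$ of unitary type by taking, for each of $v=(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, two factors $SU(3)$, with $\alpha_s=b_v$ and $\alpha_s=b_v+k_v$. Both factors have $y_s=\beta b_v$. Put $y_j=\beta b_j$.

\begin{proposition}\label{proposition:ex3}
The element $\xi=k_1^2y_2\in H^7(BG)$ is nonzero, and $Q_m\xi=0$ for all $m\geq 0$.
\end{proposition}

\begin{proof}
The module $I$ is generated by the elements $b_v\otimes\beta b_v$ and $k_v\otimes\beta b_v$. The four elements of the second kind have the same span as
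\[
k_1\otimes y_0,\qquad k_1\otimes y_1+k_2\otimes y_0,\qquad k_1\otimes y_2+k_2\otimes y_1,\qquad k_2\otimes y_2.
\]
Consider the linear form on $R_2\otimes Y$ which takes the values $1,-1,1$ on $k_1^2\otimes y_2$, $k_1k_2\otimes y_1$, $k_2^2\otimes y_0$, and vanishes on all other monomials. It annihilates $I\cap(R_2\otimes Y)$. So Lemma~\ref{lemma:kernel} gives $\xi\neq 0$. The same lemma gives
\[
\xi=k_1^2y_2=-k_1k_2y_1=k_2^2y_0,
\]
and shows that the other six monomials $k_1^ak_2^{2-a}y_j$ are zero.

The classes $k_1,k_2$ are integral, so $Q_m\xi=k_1^2Q_my_2$. In particular, $Q_0\xi=0$. Put $k=k_1+ik_2$ and $y=y_0+iy_1-y_2$. By the relations above,
\begin{align*}
ky&=k_1y_0+i(k_1y_1+k_2y_0)-(k_1y_2+k_2y_1)-ik_2y_2=0,\\
k^2\bar y&=-k_1^2y_2+2k_1k_2y_1-k_2^2y_0=-\xi.
\end{align*}
Since $\beta\bar y=0$, Lemma~\ref{lemma:massey} gives
\[
Q_1\xi=-k^2Q_1\bar y=k^2\beta P^1\bar y=0.
\]

Finally, $k_1^3y_2=k_1k_2^2y_0=0$. Applying $P^1$, we obtain $k_1^3P^1y_2=0$. Hence $P^3\xi=k_1^6P^1y_2=0$. So $P^{3^m}\xi=0$ for all $m\geq 1$, and \eqref{eq:recursion} gives $Q_m\xi=0$ for $m\geq 2$.
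\end{proof}

\subsection*{The case $p\geq 5$}
Let $H$ be the quotient of $\hat H=U(p)^3$ by the diagonally embedded scalars. Let $V_0,V_1,V_2$ be the standard representations of the three factors of $\hat H$. For $i=1,2$, the character $\delta_i=\det V_i\otimes(\det V_0)^{-1}$ descends to $H$. Let $k_i\in H^2(BH)$ be its Chern class. In the spectral sequence of
\[
B\hat H\to BH\to K(\Z,3),
\]
we have $d_3f=y\nabla f$, where $\nabla$ is the sum of the operators \eqref{eq:nabla} for the three factors. Since $\nabla$ vanishes on $H^2(B\hat H)$, the class $y$ is a basis of $H^3(BH)$.

The components $\ch_j$ of the Chern character are defined modulo $p$ for $j\leq 4$, and $\nabla\ch_j(V_i)=\ch_{j-1}(V_i)$. Put
\[
g_i=\ch_2(V_i-V_0)\in H^4(B\hat H),
\]
so that $\nabla g_i=k_i$. The virtual representation $(V_1-V_0)\otimes(V_2-V_0)^{*}$ descends to $H$. Let $c\in H^6(BH)$ be its $\ch_3$. Then $Q_mc=0$ for all $m$, and $c$ restricts to $k_1g_2-k_2g_1$ on $B\hat H$.

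Let $H_1\subset H$ be the kernel of $\delta_1$. Then $q\colon BH_1\to BH$ is a circle bundle with Euler class $k_1$. We denote integration along the fiber by $q_!$. It commutes with $Q_m$ up to sign, since $Q_m$ annihilates the Thom class of a complex line bundle.

\begin{lemma}\label{lemma:g}
There is an element $g\in H^4(BH_1)$ such that $q_!g$ is a nonzero multiple of $y$, $q^{*}c=-k_2g$, and $k_2Q_mg=0$ for all $m\geq 0$.
\end{lemma}

\begin{proof}
Let $\hat H_1\subset\hat H$ be the preimage of $H_1$. Then $H^{*}(B\hat H_1)=H^{*}(B\hat H)/(k_1)$. Consider the spectral sequence of $B\hat H_1\to BH_1\to K(\Z,3)$. Through degree $6$, the base has cohomology only in degrees $0$ and $3$. Since $d_3g_1=yk_1=0$, the class $g_1$ is the restriction of some $g\in H^4(BH_1)$. Also, $H^6(BH_1)\to H^6(B\hat H_1)$ is injective. Hence $q^{*}c=-k_2g$. Applying $Q_m$, we obtain $k_2Q_mg=0$.

If $q_!g=0$, then $g$ comes from $BH$ by the Gysin sequence. The restriction of a preimage to $B\hat H$ has the form $g_1+k_1h$ with $h$ of degree $2$, and it is annihilated by $\nabla$. But $\nabla(g_1+k_1h)=k_1\neq 0$. So $q_!g\neq 0$.
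\end{proof}

Now let
\[
G=\{(h',h'')\in H\times H\;|\;\delta_i(h')=\delta_i(h'')\text{ for }i=1,2\}.
\]
Its preimage $\hat G$ in $\hat H\times\hat H$ is an extension of a torus by $SU(p)^6$, so $G$ is connected. We mark classes pulled back along the two projections by $'$ and $''$. We write $k_i$ for $k_i'=k_i''$.

\begin{proposition}\label{proposition:ex5}
The element $\xi=c'y''\in H^9(BG)$ is nonzero, and $Q_m\xi=0$ for all $m\geq 0$.
\end{proposition}

\begin{proof}
In the spectral sequence of $B\hat G\to BG\to K(\Z,3)^2$, we have
\[
d_3f=y'\nabla'f+y''\nabla''f,
\]
and $\xi$ is represented by $y''(k_1g_2'-k_2g_1')\in E_3^{3,6}$. If $\xi=0$, there is an $f\in H^8(B\hat G)$ such that
\[
\nabla'f=0,\qquad\nabla''f=k_1g_2'-k_2g_1'.
\]
Through degree $8$, the ring $H^{*}(B\hat G)$ is polynomial on $k_1$, $k_2$ and the classes
\begin{align*}
&\ch_j(V_0)',\quad \ch_j(V_0)''&&(1\leq j\leq 4),\\
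&\ch_j(V_i-V_0)',\quad \ch_j(V_i-V_0)''&&(i=1,2,\ 2\leq j\leq 4).
\end{align*}
Each of $\nabla'$, $\nabla''$ sends a generator to a generator or to zero. The only monomial contributing to $k_1g_2'$ under $\nabla''$ is $g_1''g_2'$. It is also the only monomial contributing to $k_2g_1''$ under $\nabla'$. So its coefficient in $f$ would be both $1$ and $0$. Hence $\xi\neq 0$.

Let $q$ now denote the circle bundle over $BG$ associated with $\delta_1$. It is the pullback of $BH_1\to BH$ along either projection. By Lemma~\ref{lemma:g}, $\xi$ is a nonzero multiple of
\[
c'\,q_!g''=q_!(q^{*}c'\cdot g'')=-q_!(k_2g'g'').
\]
By the same lemma,
\[
Q_m(k_2g'g'')=(k_2Q_mg')g''+g'(k_2Q_mg'')=0.
\]
Therefore $Q_m\xi=0$ for all $m\geq 0$.
\end{proof}

\section{Semisimple groups}\label{section:5}

It remains to replace the groups of Section~\ref{section:4} by semisimple ones.

\begin{lemma}\label{lemma:semisimple}
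Let $G$ be a compact connected Lie group, and let $\xi\in H^n(BG)$ be a nonzero element annihilated by a finite set $\Theta$ of Steenrod operations. Then there are a compact connected semisimple Lie group $G'$ and a nonzero element of $H^n(BG')$ annihilated by $\Theta$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Z^l\oplus\Gamma_0$ with $\Gamma_0$ finite, and let $Z$ be the center of $\tilde G$. For a positive multiple $N$ of $|Z|$, the homomorphism $\Gamma\to Z$ factors through $\Gamma_N=(\Z/N)^l\oplus\Gamma_0$. Let $B_N$ be the homotopy pullback of
\[
B(\tilde G/Z)\to K(Z,2)\leftarrow K(\Gamma_N,2).
\]
The same construction with $\Gamma$ in place of $\Gamma_N$ gives $BG$. So we have fiber sequences
\[
BG\to B_N\to K(\Z^l,3).
\]
The map $B_{pN}\to B_N$ is the identity on fibers and multiplication by $p$ on bases. The latter map is zero on reduced mod $p$ cohomology, because that cohomology is generated from degree $3$ by products and Steenrod operations. Taking the direct limit of the spectral sequences, we obtain
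\[
\varinjlim_j H^{*}(B_{p^jN})\cong H^{*}(BG).
\]
Since $\Theta$ is finite, for a suitable $N$ the element $\xi$ is the restriction of some $\xi_N\in H^n(B_N)$ annihilated by $\Theta$.

Identify $(\Z/N)^l$ with the center of $SU(N)^l$. Then $\Gamma_N$ embeds in the center of $\tilde G\times SU(N)^l$. Let $G'$ be the quotient group. Its classifying space is the homotopy pullback of
\[
B_N\to K(\Z/N,2)^l\leftarrow BPU(N)^l.
\]
The reduction map $K(\Z,2)\to K(\Z/N,2)$ lifts to $BPU(N)$, by adding a trivial bundle of rank $N-1$ to a line bundle. So $BG\to B_N$ factors through $BG'$. Hence the pullback of $\xi_N$ to $BG'$ is nonzero, and it is annihilated by $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Part (1) consists of Propositions~\ref{proposition:low2} and \ref{proposition:lowp}. For part (2) with $p=2$, apply Lemma~\ref{lemma:semisimple} to the element in Proposition~\ref{proposition:ex2}, with $n=2r+1$ and $\Theta=\{\Sq^1,\dots,\Sq^n\}$.

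Let $p$ be odd and $n=d(p)+2j$. Take $G$ and $\xi$ from Proposition~\ref{proposition:ex3} or \ref{proposition:ex5}. The element $\xi\times c_1^j\in H^n(BG\times BU(1))$ is nonzero and annihilated by all $Q_m$. Apply Lemma~\ref{lemma:semisimple} to it with $\Theta=\{Q_0,\dots,Q_n\}$. By \eqref{eq:recursion}, the resulting element is annihilated by $Q_m$ for $m>n$ as well.
\end{proof}

\begin{thebibliography}{Kam22}

\bibitem[Fan25]{Fan}
F.~Fan, \emph{Counterexamples to a conjecture of Adams}, arXiv:2501.07797.

\bibitem[Gu21]{Gu}
X.~Gu, \emph{On the cohomology of the classifying spaces of projective unitary groups}, J. Topol. Anal. \textbf{13} (2021), 535--573.

\bibitem[Kam19]{Kam19}
M.~Kameko, \emph{Nilpotent elements in the cohomology of the classifying space of a connected Lie group}, arXiv:1906.04499.

\bibitem[Kam22]{Kam22}
M.~Kameko, \emph{Milnor operations and classifying spaces}, arXiv:2210.03284.

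\bibitem[KY93]{KY}
A.~Kono and N.~Yagita, \emph{Brown--Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups}, Trans. Amer. Math. Soc. \textbf{339} (1993), 781--798.

\bibitem[Kra66]{Kra}
D.~Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem[MT91]{MT}
M.~Mimura and H.~Toda, \emph{Topology of Lie groups, I and II}, Translations of Mathematical Monographs, vol.~91, American Mathematical Society, Providence, RI, 1991.

\bibitem[VV05]{VV}
A.~Vavpeti\v{c} and A.~Viruel, \emph{On the mod $p$ cohomology of $BPU(p)$}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4517--4532.

\bibitem[Vis07]{Vis}
A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\end{thebibliography}

\end{document}
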